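\documentclass[prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{A local null test of spatial orientability for Friedmann--Robertson--Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether $3$-space is orientable is a global question that the Friedmann--Robertson--Walker (FRW) metric leaves open. Lemos, M\"uller and Rebou\c{c}as proposed to answer it locally from an inversion pattern in the motion of an electric dipole under vacuum fluctuations. They found the pattern for one non-orientable topology and one scale factor, and it takes several light-crossing times to develop. In this paper we give a criterion that is both necessary and sufficient. We compare the field fluctuations felt by an electric and a magnetic dipole at the same point, and prove that in a spatially flat FRW spacetime the two covariance matrices are equal if and only if space is orientable. This holds for all eighteen Euclidean topologies, at every point, for every scale factor, at every temperature, and for arbitrarily short measurements. In the vacuum, the norm of the difference is bounded above and below by explicit multiples of the sum of the inverse fourth powers of the lengths of the orientation-reversing geodesic loops at the probe. With fields averaged over an arbitrarily small region, the criterion extends to every complete spatial geometry, including the hyperbolic one. We also show that an inversion pattern can occur in an orientable space.
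\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A homogeneous and isotropic universe is described by a manifold $\mathbb{R}\times M_3$ with the Friedmann--Robertson--Walker (FRW) metric
\begin{equation}\label{metric}
ds^2=dt^2-a^2(t)\,dl^2=a^2\,(d\eta^2-dl^2),
\end{equation}
where $a$ is a smooth positive scale factor, $\eta$ is the conformal time and $dl^2$ has constant curvature. This local information does not fix the topology of $M_3$. In the flat case, which observations favor, there are eighteen possibilities, $E_1$ to $E_{18}$. Eight of them are non-orientable~\cite{Wolf,Copi}.

Orientability is usually assumed on theoretical grounds~\cite{HawkingEllis}, and what would count as a test of it is still debated~\cite{Bielinska}. Quantum fields offer one route, since their vacuum depends on the whole of space. Vacuum stresses of scalar fields in non-orientable flat spaces have been computed in Refs.~\cite{DeWitt,Sutter}. Following the work of Yu and Ford on charges near a mirror~\cite{YuFord}, Bessa and Rebou\c{c}as showed that the spatial topology affects the velocity dispersion of a test charge~\cite{Bessa}.

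Lemos and Rebou\c{c}as~\cite{LR} applied this effect to orientability in Minkowski spacetime, and Lemos, M\"uller and Rebou\c{c}as~\cite{LMR} extended the analysis to flat FRW spacetime. Both papers compare the slab space $E_{16}$ with the slab space with flip $E_{17}$. For a suitably placed electric dipole in $E_{17}$, the plotted velocity dispersion shows a sequence of alternately inverted features, which is proposed as a signature of non-orientability. To our knowledge this is the most developed local test so far. It leaves several matters unsettled. Only two topologies are examined. The pattern is exhibited for one expansion law, and its persistence for others is left as a question in Ref.~\cite{LMR}. It develops only after light has crossed the space several times. Finally, the indicator requires subtracting a divergent quantity computed in another spacetime.

One is thus led to ask whether some finite local observable vanishes in \emph{every} orientable space and in \emph{no} non-orientable one. In this paper we construct such an observable. It is the difference $I_{ij}$ between the covariance matrices of the time-averaged electric and magnetic fields at one point. As in Refs.~\cite{LR,LMR} the field is free, and we allow it to be in the conformal vacuum or in a conformal thermal state.

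The idea comes from electric--magnetic duality~\cite{Deser}. Exchanging a vector with a pseudovector requires an orientation, so the exchange is a global symmetry only if $M_3$ is orientable. The different geometric character of the two fields on non-orientable manifolds is well known~\cite{Sorkin,Hohmann}, and duality on such manifolds has been studied in Refs.~\cite{Metlitski,Wu}. It is also familiar that a mirror image enters electric and magnetic correlations with opposite signs~\cite{Brown}. What has to be proved is that the broken symmetry is visible at every point. The images contribute to $I_{ij}$ with both signs and could cancel, as they in fact do in the scalar $\langle \mathbf{E}^2-\mathbf{B}^2\rangle$ at some points. We show that they never cancel in the full tensor.

The paper is organized as follows. Section~\ref{Top} collects the facts about flat manifolds that we need, and Section~\ref{Fluct} defines the probes and the indicator. In Section~\ref{Flat} we prove the criterion for all Euclidean topologies at any temperature (Result~1) and obtain two-sided bounds in the vacuum (Result~2). Section~\ref{Curved} treats arbitrary spatial geometry (Result~3). In Section~\ref{Case} we return to the slab spaces and to the inversion pattern, and Section~\ref{Final} contains our conclusions. We use Heaviside--Lorentz units with $\hbar=c=k_B=1$.

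\section{Topological preliminaries}\label{Top}

A complete connected flat $3$-manifold is a quotient $M_3=\mathbb{E}^3/\Gamma$, where $\Gamma$ is a discrete group of isometries
\begin{equation}
\gamma\bx=R_\gamma\bx+\mathbf{b}(\gamma),\qquad R_\gamma\in O(3),
\end{equation}
acting without fixed points. Let $\Gamma_-$ be the set of elements with $\det R_\gamma=-1$. The manifold is orientable exactly when $\Gamma_-$ is empty.

For a point $\bx$ we put $\br_\gamma=\bx-\gamma\bx$ and $r_\gamma=|\br_\gamma|$, and define
\begin{equation}\label{ellZ}
\ell(\bx)=\min_{\gamma\in\Gamma_-}r_\gamma>0,\qquad
Z(\bx)=\sum_{\gamma\in\Gamma_-}\frac{1}{r_\gamma^4}.
\end{equation}
The $r_\gamma$ are the comoving lengths of the orientation-reversing geodesic loops based at $\bx$. The sum converges because a ball of radius $\rho$ contains $O(\rho^3)$ images of $\bx$. For an orientable space we set $\ell=\infty$ and $Z=0$.

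We need two properties of $\Gamma_-$. They can be read off from the classification~\cite{Wolf,Copi}, but a direct derivation is short. Suppose that $\Gamma_-$ is not empty.

If $1$ is not an eigenvalue of $R_\gamma$, then $\gamma$ has a fixed point. Hence $R_\gamma$ is a reflection in a plane for every $\gamma\in\Gamma_-$. Take two such elements whose normals $\bn_1,\bn_2$ make an angle $\theta\in(0,\pi/2]$. Each shifts the coordinate along $\bn_1\times\bn_2$ by a constant. Their commutator therefore preserves every plane orthogonal to that direction, and its linear part is a rotation by $4\theta$. It has a fixed point unless $\theta=\pi/2$. Three mutually orthogonal normals are impossible, since the product of the three elements would have linear part $-1$.

There are thus at most two normals, and we can choose Cartesian axes in which
\begin{equation}\label{classes}
\Gamma_-=\Gamma_x\cup\Gamma_y,\qquad \Gamma_x\neq\emptyset .
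\end{equation}
Here the elements of $\Gamma_x$ have linear part $R_x=\diag(-1,1,1)$ and those of $\Gamma_y$ have linear part $R_y=\diag(1,-1,1)$. The set $\Gamma_y$ is empty for $E_7$, $E_9$, $E_{13}$, $E_{14}$ and $E_{17}$, and nonempty for $E_8$, $E_{10}$ and $E_{15}$.

Suppose now that $\Gamma_y$ is not empty. Since $\Gamma_-$ generates $\Gamma$, the linear parts form the group $\mathcal{H}=\{1,R_x,R_y,R_xR_y\}$, and the vertical shift $b_z:\Gamma\to\mathbb{R}$ is a homomorphism. An element $\sigma$ with linear part $R_xR_y$ has $b_z(\sigma)\neq0$, for otherwise it would have a fixed point. For any $\gamma\in\Gamma$, the element $\gamma^2\sigma\gamma^2\sigma^{-1}$ is the translation by $4b_z(\gamma)$ along the $z$-axis. Discreteness then gives $b_z(\Gamma)=h\mathbb{Z}$ for some $h>0$.

The linear parts of the elements with $b_z=0$ form a subgroup $\mathcal{H}_0$ that does not contain $R_xR_y$. The quotient $\mathcal{H}/\mathcal{H}_0$ is a homomorphic image of $h\mathbb{Z}$, so it is cyclic and $\mathcal{H}_0$ is not trivial. After exchanging the names of $x$ and $y$ if necessary, $\mathcal{H}_0=\{1,R_y\}$. It follows that $R_\gamma\in\mathcal{H}_0$ exactly when $b_z(\gamma)/h$ is even. Take an element with $b_z=h$ and, if its linear part is $R_x$, multiply it by an element of $\Gamma_y$ with $b_z=0$. The result has linear part $R_xR_y$, and its square is the translation by $L_z=2h$ along the $z$-axis.

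So $\Gamma_y$ is invariant under composition with this translation, and all its vertical shifts are multiples of $L_z$. In other words, \emph{the separations $\br_\gamma$, $\gamma\in\Gamma_y$, split into complete columns}
\begin{equation}\label{columns}
\{(r_x,\,r_y,\,nL_z):n\in\mathbb{Z}\},
\end{equation}
\emph{each of which contains a point of the plane $z=0$.} The axes in which Eqs.~\eqref{classes} and~\eqref{columns} hold do not depend on $\bx$. We call them adapted axes.

\section{Orientability from electric and magnetic fluctuations}\label{Fluct}

\subsection{Field correlations}\label{Corr}

By conformal invariance, the fields measured by a comoving observer are $\mathbf{E}/a^2$ and $\mathbf{B}/a^2$, where $\mathbf{E}$ and $\mathbf{B}$ are divergence-free and satisfy
\begin{equation}
\partial_\eta\mathbf{E}=\curl\mathbf{B},\qquad \partial_\eta\mathbf{B}=-\curl\mathbf{E}
\end{equation}
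on the static spacetime $d\eta^2-dl^2$. The field $\mathbf{E}$ is a vector and $\mathbf{B}$ is a pseudovector. In the flat case this means that on the covering space
\begin{equation}\label{bc}
\mathbf{E}(\gamma\bx)=R_\gamma\mathbf{E}(\bx),\qquad
\mathbf{B}(\gamma\bx)=(\det R_\gamma)\,R_\gamma\mathbf{B}(\bx).
\end{equation}
The curl maps each type of field to the other, and the frequency operator $\Omega=(\curl\curl)^{1/2}$ acts on both.

If $\mathbf{e}$ is a normalized vector mode of frequency $\omega>0$, then $\omega^{-1}\curl\mathbf{e}$ is a normalized pseudovector mode of the same frequency. Together they describe an oscillator $q(\eta)$, with $\mathbf{E}=-\dot q\,\mathbf{e}$ and $\mathbf{B}=q\curl\mathbf{e}$. At inverse temperature $\beta$ one has $\langle\dot q(\eta)\dot q(\eta')\rangle=\omega^2\langle q(\eta)q(\eta')\rangle=F_{i(\eta-\eta')}(\omega)$, where
\begin{equation}\label{F}
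F_\tau(\omega)=\frac{\omega\cosh[\omega(\beta/2-\tau)]}{2\sinh(\beta\omega/2)}\qquad(\omega>0).
\end{equation}
The physical temperature is $1/(a\beta)$. The conformal vacuum is the case $\beta=\infty$, where $F_\tau=\frac12\omega e^{-\omega\tau}$.

The kernel of the curl consists of gradients, which Gauss's law excludes, and of harmonic fields, which carry conserved total fluxes. We take these fluxes to have sharp values. They then drop out of all covariances, and accordingly we set $F_\tau(0)=0$.

The states considered in this paper are thus the Gaussian states in which \emph{the connected two-point function of $\mathbf{E}$ is the integral kernel of $F_\tau(\Omega)$ on vector fields, and that of $\mathbf{B}$ is the kernel of $F_\tau(\Omega)$ on pseudovector fields.} This formulation also covers continuous spectra. The kernels are analytic in the strip $0<\operatorname{Re}\tau<\beta$, and the real-time correlations are their boundary values at $\tau=i(\eta-\eta')$.

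\subsection{The dipoles and the orientability indicator}\label{Probes}

Let a comoving probe at $\bx$ be coupled to the field with a smooth switching function $\chi(t)\geq0$, not identically zero, supported in an interval of conformal duration $\Delta\eta$. It responds to the averages
\begin{equation}\label{Phi}
\boldsymbol{\Phi}^E=\int\chi\,\frac{\mathbf{E}}{a^2}\,dt=\int w(\eta)\,\mathbf{E}(\bx,\eta)\,d\eta,\qquad
\boldsymbol{\Phi}^B=\int w(\eta)\,\mathbf{B}(\bx,\eta)\,d\eta,
\end{equation}
where $w=\chi/a\geq0$. Their covariance matrices $C^E_{ij}$ and $C^B_{ij}$ are finite because $w$ is smooth. We define the orientability indicator as
\begin{equation}\label{indicator}
I_{ij}(\bx)=C^E_{ij}-C^B_{ij}.
\end{equation}
Both terms refer to the same spacetime, and no renormalization is involved.

The indicator governs the stochastic motion of dipoles. An electric dipole of moment $p\chi(t)\mathbf{m}$, with $\mathbf{m}$ a unit vector, receives from the torque an angular momentum $\mathbf{J}^E=p\,\mathbf{m}\times\boldsymbol{\Phi}^E$. Here we neglect its displacement and rotation during the measurement, in the spirit of Refs.~\cite{YuFord,LMR}. A magnetic dipole of moment $\mu\chi(t)\mathbf{m}$ receives $\mathbf{J}^B=\mu\,\mathbf{m}\times\boldsymbol{\Phi}^B$. For a unit vector $\mathbf{k}\perp\mathbf{m}$ and $\bn=\mathbf{k}\times\mathbf{m}$,
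\begin{equation}\label{torque}
\frac{\Var(\mathbf{k}\cdot\mathbf{J}^E)}{p^2}-\frac{\Var(\mathbf{k}\cdot\mathbf{J}^B)}{\mu^2}=n^iI_{ij}\,n^j .
\end{equation}
Six suitably chosen directions $\bn$ determine the whole matrix.

There is also a realization that is exact in the coupling, namely the gapless two-level detector~\cite{Landulfo,Tjoa}. For the Hamiltonian $-p\chi\,\sigma_z\,\bn\cdot\mathbf{E}/a^2$, commutators at different times are multiples of the identity. The evolution operator is then $\exp(ip\,\sigma_z\,\bn\cdot\boldsymbol{\Phi}^E)$ up to a phase, and the modulus of the detector's coherence is multiplied by $\exp(-2p^2n^iC^E_{ij}n^j)$. The ratio of this factor to the one for a magnetic detector of equal moment is $\exp(-2p^2n^iI_{ij}n^j)$.

\section{Orientability indicator for all Euclidean topologies}\label{Flat}

\subsection{Reduction to the orientation-reversing images}\label{Reduction}

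At finite temperature the sum of free correlation functions over images need not converge absolutely. We avoid this difficulty by working with the heat kernel $G_s(\br)=(4\pi s)^{-3/2}e^{-r^2/4s}$.

For $0<\tau<\beta$ one has $F_\tau(\omega)=\frac12\omega\sum_{j\in\mathbb{Z}}e^{-\omega|\tau+j\beta|}$. Writing each exponential as an integral over Gaussians gives
\begin{equation}\label{subord}
F_\tau(\omega)=\int_0^\infty ds\,H_s(\tau)\,\omega^2e^{-s\omega^2},
\end{equation}
which also holds at $\omega=0$, where
\begin{equation}\label{H}
H_s(\tau)=\sum_{j\in\mathbb{Z}}\frac{e^{-(\tau+j\beta)^2/4s}}{\sqrt{4\pi s}}
=\frac1\beta\sum_{m\in\mathbb{Z}}e^{-s\nu_m^2}\cos\nu_m\tau,\qquad \nu_m=\frac{2\pi m}{\beta}.
\end{equation}
The second form follows by Poisson summation. In the vacuum only the term $j=0$ of the first form is present. For real $u$, the function $H_s(iu)$ is positive and has a strictly negative derivative with respect to $s$. This is clear from the second form when $\beta<\infty$, and from the first when $\beta=\infty$.

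On $\mathbb{E}^3$ the operator $\Omega^2e^{-s\Omega^2}=\curl\curl e^{s\nabla^2}$ has the kernel $QG_s$, where $Q$ is the matrix of differential operators
\begin{equation}
Q_{ij}=\partial_i\partial_j-\delta_{ij}\nabla^2 .
\end{equation}
By Eq.~\eqref{bc}, its kernel on $M_3$ is the absolutely convergent sum
\begin{equation}\label{images}
\sum_{\gamma\in\Gamma}\epsilon_\gamma\,(QG_s)(\bx-\gamma\bx')\,R_\gamma ,
\end{equation}
with $\epsilon_\gamma=1$ on vector fields and $\epsilon_\gamma=\det R_\gamma$ on pseudovector fields. All orientation-preserving images, the identity among them, cancel between the two cases. For $0<\tau<\beta$, the electric minus the magnetic two-point function at $\bx'=\bx$ is therefore
\begin{equation}\label{Dtau}
2\int_0^\infty ds\,H_s(\tau)\sum_{\gamma\in\Gamma_-}(QG_s)(\br_\gamma)\,R_\gamma .
\end{equation}

We now continue this expression to real time. Equation~\eqref{H} gives
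\begin{equation}
|H_s(\tau)|\leq e^{(\operatorname{Im}\tau)^2/4s}\left[(4\pi s)^{-1/2}+\beta^{-1}\right].
\end{equation}
As $s\to0$, the sums of $G_s$ and of its derivatives over $\Gamma_-$ are $O(e^{-\ell'^2/4s})$ for every $\ell'<\ell(\bx)$. For large $s$, note that each of the two kernels~\eqref{images} is a positive semidefinite matrix at $\bx'=\bx$. Since $\int_1^\infty\omega^2e^{-s\omega^2}ds\leq e^{-\omega^2}$, its integral over $s\geq1$ is bounded by the kernel of $e^{\nabla^2}$ on $M_3$ at coincident points, which is finite.

The integral~\eqref{Dtau} is thus analytic for $|\operatorname{Im}\tau|<\ell(\bx)$. It agrees with the difference of the two-point functions wherever both are analytic, and so gives the boundary value of that difference. For $\Delta\eta<\ell(\bx)$ we obtain
\begin{align}
I(\bx)&=\int\!\!\int w(\eta)\,w(\eta')\,D(\eta-\eta')\,d\eta\,d\eta',\label{ID}\\
D(u)&=2\int_0^\infty ds\,H_s(iu)\sum_{\gamma\in\Gamma_-}(QG_s)(\br_\gamma)\,R_\gamma,\qquad |u|<\ell(\bx).\label{D}
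\end{align}
The scale factor enters only through the nonnegative weight $w$. If $M_3$ is orientable the sum is empty, and $I=0$ for every switching function.

\subsection{Sign of the indicator at any temperature}\label{Sign}

Let $M_3$ be non-orientable. In adapted axes, consider the combination $D_{xx}-D_{yy}-D_{zz}$. An element of $\Gamma_x$ contributes to it through the operator
\begin{equation}
-Q_{xx}-Q_{yy}-Q_{zz}=2\nabla^2,
\end{equation}
and an element of $\Gamma_y$ through
\begin{equation}
Q_{xx}+Q_{yy}-Q_{zz}=-2\partial_z^2 .
\end{equation}
Since $\nabla^2G_s=\partial_sG_s$, it follows that
\begin{equation}\label{comb}
D_{xx}-D_{yy}-D_{zz}=4\int_0^\infty ds\,H_s(iu)\,\bigl[P'(s)+S(s)\bigr],
\end{equation}
where
\begin{equation}
P(s)=\sum_{\gamma\in\Gamma_x}G_s(\br_\gamma)>0,\qquad
S(s)=-\sum_{\gamma\in\Gamma_y}(\partial_z^2G_s)(\br_\gamma).
\end{equation}

The individual terms of $S$ have both signs, but each column~\eqref{columns} has a positive sum. Indeed, Poisson summation along the column gives
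\begin{equation}
-\sum_{n\in\mathbb{Z}}(\partial_z^2G_s)(r_x,r_y,nL_z)
=\frac{e^{-(r_x^2+r_y^2)/4s}}{4\pi s\,L_z}\sum_{m\in\mathbb{Z}}k_m^2\,e^{-sk_m^2}>0,
\qquad k_m=\frac{2\pi m}{L_z}.
\end{equation}
No oscillating factor appears because the column contains a point with $z=0$. Hence $S(s)\geq0$.

For the other term we integrate by parts up to a finite value $s_0$:
\begin{equation}
\int_0^{s_0}H_s(iu)\,P'(s)\,ds=H_{s_0}(iu)\,P(s_0)+\int_0^{s_0}\bigl[-\partial_sH_s(iu)\bigr]P(s)\,ds .
\end{equation}
The boundary term at $s=0$ vanishes because $|u|<\ell(\bx)$. Both terms on the right are positive. Letting $s_0\to\infty$ in Eq.~\eqref{comb}, we find
\begin{equation}\label{positive}
D_{xx}-D_{yy}-D_{zz}\geq4\int_0^\infty\bigl[-\partial_sH_s(iu)\bigr]P(s)\,ds>0 .
\end{equation}
Because $w\geq0$, the strict inequality survives the integration in Eq.~\eqref{ID}. We have proved the following.

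\medskip
\noindent\textbf{Result 1.} \emph{Let $M_3$ be any complete connected flat $3$-manifold. For every scale factor, every $0<\beta\leq\infty$, every point $\bx$ and every switching function with $\Delta\eta<\ell(\bx)$,}
\begin{equation}
I_{ij}(\bx)=0\ \text{ for all } i,j\quad\Longleftrightarrow\quad M_3\ \text{is orientable}.
\end{equation}
\emph{If $M_3$ is non-orientable, then $I_{xx}-I_{yy}-I_{zz}>0$ in adapted axes.}
\medskip

The observer need not know the adapted axes, since the vanishing of a matrix does not depend on the frame. The condition on $\Delta\eta$ is an upper bound, so every sufficiently short measurement satisfies it.

\subsection{Size of the indicator in the vacuum}\label{Size}

For $\beta=\infty$ one has $\int_0^\infty H_s(iu)\,G_s(\br)\,ds=1/[4\pi^2(r^2-u^2)]$. The sum and the integral in Eq.~\eqref{D} can be interchanged, because the integral of the absolute value of each term is $O(r_\gamma^{-4})$. Applying $Q$, we get
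\begin{equation}\label{Dvac}
D(u)=2\sum_{\gamma\in\Gamma_-}K(u,\br_\gamma)\,R_\gamma,\qquad
K_{ij}(u,\br)=\frac{2r_ir_j-(r^2+u^2)\,\delta_{ij}}{\pi^2(r^2-u^2)^3}.
\end{equation}
We measure the size of a matrix by $\|A\|=(\sum_{ij}A_{ij}^2)^{1/2}$.

The numerator of $K$ has eigenvalues $r^2-u^2$ and, twice, $-(r^2+u^2)$. With $\kappa=\Delta\eta/\ell(\bx)<1$ and $|u|\leq\Delta\eta$, the triangle inequality gives
\begin{equation}\label{upper}
\|D(u)\|\leq\frac{2\sqrt3}{\pi^2}\,\frac{1+\kappa^2}{(1-\kappa^2)^3}\,Z(\bx).
\end{equation}

For a lower bound we use the combination $3D_{xx}-3D_{yy}-5D_{zz}$ in adapted axes. Apart from the factor $2/\pi^2$, an element of $\Gamma_x$ contributes
\begin{equation}\label{classx}
\frac{5r_x^2+5r_y^2+r_z^2+11u^2}{(r^2-u^2)^3}\geq\frac{1}{(r^2-u^2)^2}.
\end{equation}
An element of $\Gamma_y$ contributes
\begin{equation}\label{classy}
\frac{5r_x^2+5r_y^2-11r_z^2-u^2}{(r^2-u^2)^3}
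=\frac{1}{(r^2-u^2)^2}+\frac{4u^2}{(r^2-u^2)^3}+\frac{4(\rho^2-3r_z^2)}{(\rho^2+r_z^2)^3},
\end{equation}
where $\rho^2=r_x^2+r_y^2-u^2$. This quantity is constant along a column. It is positive because the column contains a point with $r_z=0$, whose length is at least $\ell(\bx)$.

The last term of Eq.~\eqref{classy} has a positive sum over each column. To see this, apply $-\frac12\partial_z^2$ at $z=0$ to the Poisson formula
\begin{equation}
\sum_{n\in\mathbb{Z}}\frac{1}{\rho^2+(z+nL_z)^2}=\frac{\pi}{\rho L_z}\sum_{m\in\mathbb{Z}}e^{-|k_m|\rho}\cos k_mz ,
\end{equation}
which yields
\begin{equation}
\sum_{n\in\mathbb{Z}}\frac{\rho^2-3n^2L_z^2}{(\rho^2+n^2L_z^2)^3}=\frac{\pi}{2\rho L_z}\sum_{m\in\mathbb{Z}}k_m^2\,e^{-|k_m|\rho}>0 .
\end{equation}
Adding the two classes, we obtain
\begin{equation}\label{lower}
3D_{xx}-3D_{yy}-5D_{zz}\geq\frac{2}{\pi^2}\sum_{\gamma\in\Gamma_-}\frac{1}{(r_\gamma^2-u^2)^2}\geq\frac{2}{\pi^2}\,Z(\bx).
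\end{equation}

We now insert Eqs.~\eqref{upper} and~\eqref{lower} in Eq.~\eqref{ID}. The Cauchy--Schwarz inequality gives $3I_{xx}-3I_{yy}-5I_{zz}\leq\sqrt{43}\,\|I\|$, and we arrive at our second result.

\medskip
\noindent\textbf{Result 2.} \emph{In the conformal vacuum, under the hypotheses of Result~1,}
\begin{equation}\label{twosided}
\frac{1}{\sqrt{43}}\,\mathcal{N}Z(\bx)\ \leq\ \|I(\bx)\|\ \leq\ \sqrt3\,\frac{1+\kappa^2}{(1-\kappa^2)^3}\,\mathcal{N}Z(\bx),
\qquad \mathcal{N}=\frac{2}{\pi^2}\left(\int\frac{\chi}{a^2}\,dt\right)^2 .
\end{equation}
\medskip

The constants are independent of the topology, of its lengths and angles, and of the position of the probe. A short measurement therefore determines $Z(\bx)$ to within a factor of about $\sqrt{129}\approx11$. Since $Z\geq\ell^{-4}$, a null result $\|I\|\leq\varepsilon$ excludes every value of $\ell(\bx)$ between $\Delta\eta$ and $[\mathcal{N}/(\sqrt{43}\,\varepsilon)]^{1/4}$.

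\section{Non-orientability with curved spatial sections}\label{Curved}

The preceding argument depends on the structure of Euclidean groups. If the fields may be averaged over a small region of space, flatness can be dropped. Let $dl^2$ in Eq.~\eqref{metric} be any smooth complete metric on a connected manifold $M_3$, with the states of Section~\ref{Corr}. This includes the hyperbolic FRW models.

Our argument adapts the antilocality of the square root of the Laplacian~\cite{Segal,Masuda,Verch}, in the form that uses an elliptic extension to one more dimension~\cite{Caffarelli}. Related inverse theorems reconstruct a whole manifold from complete local knowledge of a fractional power of its scalar Laplacian~\cite{FGKU,Choulli}. Here we seek instead a null test that needs no reconstruction.

We use two known theorems.
\begin{itemize}
\item[(i)] On a complete manifold, a symmetric first-order operator with smooth coefficients and bounded principal symbol, such as the curl, is essentially self-adjoint on smooth compactly supported fields~\cite{Chernoff}.
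\item[(ii)] Consider a linear second-order elliptic system with smooth coefficients and real scalar principal part on a connected domain. A solution that vanishes on a nonempty open set vanishes everywhere~\cite{Aronszajn}.
\end{itemize}

Let $\widetilde M$ be the orientation double cover of $M_3$. It is oriented, and it is connected exactly when $M_3$ is non-orientable. Let $J$ be the action of the deck transformation on vector fields on $\widetilde M$. It is a self-adjoint unitary operator that anticommutes with the curl, and so commutes with $\Omega=|\curl|$. Vector fields on $M_3$ are the fields on $\widetilde M$ with $J=1$, and pseudovector fields are those with $J=-1$. The inner product on $M_3$ is half the inner product $(\cdot,\cdot)$ on $\widetilde M$.

Take a small ball $U\subset M_3$ and choose an orientation on it. This selects one of its two disjoint lifts, $U_1$; call the other $U_2$. A smooth real test field $f$ with compact support in $U$, regarded as a field on $U_1$, defines the vector field $f+Jf$ and the pseudovector field $f-Jf$. The equal-time variances of the smeared fields $E(f)=\int f\cdot\mathbf{E}$ and $B(f)=\int f\cdot\mathbf{B}$ are $(f,F_0(\Omega)f)\pm(f,F_0(\Omega)Jf)$, where $F_0$ is the function~\eqref{F} at $\tau=0$. Hence
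\begin{equation}\label{curveddiff}
\Var E(f)-\Var B(f)=2\,\bigl(f,F_0(\Omega)Jf\bigr).
\end{equation}
If $M_3$ is orientable, $f$ and $Jf$ lie on different components of $\widetilde M$, and the right-hand side vanishes.

Now let $M_3$ be non-orientable, and suppose that the right-hand side vanishes for all $f$. By polarization, $F_0(\Omega)v$ then vanishes on $U_1$ for every test field $v$ supported in $U_2$. Choose $v=\curl g\neq0$, with $g$ a test field supported in $U_2$, and define
\begin{equation}
V(s)=F_s(\Omega)\,v,\qquad 0\leq s<\beta/2 .
\end{equation}
The function $F_s(\omega)$ and its $s$-derivatives are polynomially bounded in $\omega$, and $v$ lies in the domain of every power of $\Omega$. Moreover, $V(s)$ is orthogonal to the kernel of the curl, so it is divergence-free and $\Omega^2V=\Delta_HV$, where $\Delta_H$ is the nonnegative Hodge Laplacian. By elliptic regularity $V$ is smooth up to $s=0$. From Eq.~\eqref{F},
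\begin{equation}\label{extension}
(\partial_s^2-\Delta_H)V=0,\qquad V(0)=F_0(\Omega)v,\qquad \partial_sV(0)=-\tfrac12\curl\curl v .
\end{equation}

Both initial values vanish on $U_1$: the first by assumption, and the second because $v$ is supported in $U_2$. We may therefore extend $V$ by zero to $(-1,0)\times U_1$. The extension is a weak, and hence smooth, solution of the elliptic system~\eqref{extension} on the open set
\begin{equation}
\bigl((-1,0]\times U_1\bigr)\cup\bigl((0,\beta/2)\times\widetilde M\bigr).
\end{equation}
This set is connected because $\widetilde M$ is, so $V=0$ by (ii). Then $\curl\curl v=0$ everywhere, and integration by parts gives $\curl v=0$. Finally $(v,v)=(g,\curl v)=0$, which contradicts $v\neq0$. The physical fields differ from $\mathbf{E}$ and $\mathbf{B}$ by a common factor, so we conclude as follows.

\medskip
\noindent\textbf{Result 3.} \emph{Let $M_3$ be any complete connected Riemannian $3$-manifold, and let $U$ be any small ball in it. For every scale factor, every $0<\beta\leq\infty$ and every instant, $M_3$ is orientable if and only if $\Var E(f)=\Var B(f)$ for all test fields $f$ supported in $U$.}

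\section{A case study: the slab spaces}\label{Case}

\subsection{Slab space with flip}

We return to the example of Ref.~\cite{LMR} and use the coordinates of that paper, in which the normal to the reflection plane is the $y$-axis. The space $E_{17}$ is defined by
\begin{equation}
(x,y,z)\mapsto(x+nL,\,(-1)^ny,\,z),\qquad n\in\mathbb{Z}.
\end{equation}
The orientation-reversing elements have $n$ odd and $r_n^2=n^2L^2+4y^2$. In the limit of a short measurement, $I/(\int w\,d\eta)^2$ tends to $D(0)$. In the vacuum, Eq.~\eqref{Dvac} gives
\begin{equation}\label{E17}
D(0)=\frac{2}{\pi^2}\sum_{n\ \mathrm{odd}}\frac{1}{r_n^4}\,\diag(c_n,c_n,-1),\qquad
c_n=\frac{n^2L^2-4y^2}{n^2L^2+4y^2},
\end{equation}
since the off-diagonal terms cancel between $n$ and $-n$. On the plane $y=0$,
\begin{equation}\label{E17zero}
D(0)=\frac{\pi^2}{24L^4}\,\diag(1,1,-1).
\end{equation}
This value shows that the constant $\sqrt3$ in Eq.~\eqref{twosided} cannot be lowered.

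The example also shows why a tensor is needed. The trace of Eq.~\eqref{E17} is
\begin{equation}
\langle\mathbf{E}^2-\mathbf{B}^2\rangle=\frac{2}{\pi^2}\sum_{n\ \mathrm{odd}}\frac{n^2L^2-12y^2}{r_n^6}.
\end{equation}
It is positive at $y=0$. For $|y|\gg L$ the sum approaches an integral, and the trace behaves as $-1/(8\pi L|y|^3)$. The scalar invariant therefore vanishes on some plane, whereas $D_{zz}(0)=-2Z/\pi^2$ vanishes nowhere.

A thermal bath can increase the signal. For $\beta\ll L$ the term $m=0$ of Eq.~\eqref{H} dominates, and the other terms contribute exponentially small corrections. Using $\int_0^\infty G_s\,ds=1/(4\pi r)$ in Eq.~\eqref{D}, we find at $y=0$
\begin{equation}
D(0)\simeq\frac{7\zeta(3)}{8\pi\beta L^3}\,\diag(2,1,-1),
\end{equation}
which exceeds the vacuum value by a factor of order $L/\beta$.

\subsection{An orientable space with an inversion pattern}

The alternating features found in Refs.~\cite{LR,LMR} come from a factor $(-1)^n$, which arises when the correlation function is differentiated along $y$. The same factor arises in the slab space with a half-turn,
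\begin{equation}\label{halfturn}
(x,y,z)\mapsto(x+nL,\,(-1)^ny,\,(-1)^nz),
\end{equation}
which is orientable. It belongs to the rotated slab family $E_{16}^{(\mathrm{i})}$ of Ref.~\cite{Copi}.

Take two points $\bx,\bx'$ of the plane $z=0$. The separations $\bx-\gamma\bx'$ are the same in this space as in $E_{17}$, and so are the $xy$ blocks of the matrices $R_\gamma$. By Eq.~\eqref{images}, the correlation functions of $E_x$ and $E_y$ in the two spaces coincide on that plane at all times. So do their derivatives with respect to $y$ and $y'$.\footnote{References~\cite{LR,LMR} obtain the electric correlations by differentiating a scalar image sum. This agrees with Eq.~\eqref{images} for the $xx$ and $zz$ components in $E_{17}$. For the $yy$ component it omits, in the term with time derivatives, the factor $(R_\gamma)_{yy}=(-1)^n$ required by Eq.~\eqref{bc}. The coincidence noted here holds with either expression.}

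It follows that, for every scale factor, a dipole along $y$ placed in that plane has exactly the same $x$ and $y$ velocity dispersions in the two spaces. In particular, the orientable space~\eqref{halfturn} reproduces the alternating $\cup$ and $\cap$ curve obtained in Ref.~\cite{LMR} for the $x$ component. The $z$ components of the two spaces do differ, but an inversion pattern does not by itself establish non-orientability. The indicator~\eqref{indicator} separates the two spaces at once: it is zero in the space~\eqref{halfturn} and nonzero throughout $E_{17}$.

\section{Closing remarks and conclusions}\label{Final}

We have examined whether electromagnetic fluctuations can decide locally if $3$-space is orientable, a question raised in Refs.~\cite{LR,LMR}. Comparing the electric with the magnetic field answers it for all spatially flat FRW spacetimes. Their covariance matrices at a point agree in all ten orientable topologies and differ at every point of all eight non-orientable ones, in the vacuum and at any temperature. In the vacuum, Eq.~\eqref{twosided} fixes the size of the difference up to universal constants. For curved spatial sections the same comparison works on any small region.

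The criterion holds for every expansion history, and so does not depend on the theory of gravity. It also needs no waiting time. The inversion pattern requires $\Delta\eta>L$, and never appears in an accelerating universe whose remaining conformal time is shorter than $L$. Result~1 applies in that case as in any other. There is no conflict with causality, because the probes read correlations that are already present in the state.

For the same reason, the choice of state is a real assumption, here as in the earlier work. Our results concern the free field in conformal vacuum or thermal states with sharp total fluxes. They do not cover arbitrary states, and a difference between $C^E$ and $C^B$ could also be produced by nearby matter. The vacuum signal is set by inverse fourth powers of the physical loop lengths, and is far below any foreseeable sensitivity if those lengths are cosmological. What we have established is a test in principle.

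Two mathematical questions remain. We have not determined the best lower constant in Eq.~\eqref{twosided}. We also do not know whether a measurement at a single point, as in Result~1, always suffices in a hyperbolic space, where Result~3 requires an open region.

\end{document}
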